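\documentclass[a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\Sb}{\overline{\mathcal S}}
\newcommand{\Mb}{\overline{\mathcal M}}
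\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}

\title{\'Etale charts for the moduli space of multiple-spin curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H10, 14D23, 14B10}
\keywords{spin curves, limit roots, compactification, quasi-stable curves}

\begin{document}

\begin{abstract}
We give a short proof of Sert\"oz's theorem that limit multiple-spin
curves, and more generally synchronized $m$-tuples of limit square roots
of a line bundle, form a smooth and proper Deligne--Mumford stack. The
proof works directly with line bundles on quasi-stable curves and does
not assume the case $m=1$. One computation at a node gives explicit
\'etale charts, and a count of roots gives a finite cover.
\end{abstract}

\maketitle

\section{Introduction}

A smooth curve of genus $g$ has $2^{2g}$ theta characteristics. Much of
the classical geometry of curves, starting with the bitangents of a plane
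quartic, concerns relations among several of them. To study these
relations by degeneration, one needs a compact moduli space of curves
carrying several theta characteristics at once.

For one theta characteristic, such a space was built by
Cornalba~\cite{Cor} from line bundles on quasi-stable curves. Caporaso,
Casagrande and Cornalba~\cite{CCC} extended it to roots of any line
bundle, working with coarse spaces over $\mathbb C$. Jarvis~\cite{Jar}
constructed the moduli stack using torsion-free sheaves. There are also
compactifications by twisted curves~\cite{AJ,Chi,FJR} and by logarithmic
line bundles~\cite{HO}. These rest on the theories of twisted curves and
of the logarithmic Picard group, and they parametrize different boundary
objects.

Sert\"oz~\cite{Ser} found the definition of an $m$-tuple of limit roots on
a single quasi-stable curve and proved that these tuples form a smooth and
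proper stack. His proof passes to torsion-free sheaves and proceeds by
induction on $m$ from Jarvis's theorem. It uses Faltings's
classification~\cite{Fal} of torsion-free sheaves at a node, together with
a study of their second and fourth symmetric powers. We give a direct
proof which needs none of these ingredients, and no twisted or logarithmic
curves.

\subsection{Idea of the proof and main result}

Let $\cS^m_g$ be the stack of smooth curves of genus $g\ge2$ with $m$ spin
structures. Let $\Sb{}^m_g$ be the stack of limit multiple-spin curves
(Definition~\ref{def:root} with $\cN=\omega$). We work over $\ZZ[1/2]$.

\begin{theorem}[Sert\"oz]\label{thm:intro}
The stack $\Sb{}^m_g$ is Deligne--Mumford, smooth and proper. It contains
$\cS^m_g$ as a dense open substack, and it is quasi-finite over $\Mb_g$.
\end{theorem}

\begin{remark}
We prove the general form of this result, \cite[Theorem~6.8]{Ser}, as
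Theorem~\ref{thm:main}. It applies to any line bundle on a generically
smooth family of nodal curves. The excellence, stability and bounded
degree assumptions of \cite{Ser} are not needed. For the hypothesis under
which smoothness holds, see Remark~\ref{rem:versal}. The classification of
components in \cite[\S7]{Ser} is a separate result and is not revisited.
\end{remark}

The proof has three steps.
\begin{enumerate}
\item Near an exceptional curve, choose one root of degree one on that
curve. Each of the other roots is then an ordinary square root of a line
bundle that is already known, so it deforms uniquely. Thus the number $m$
plays no role in the deformation theory.
\item Over a node $xy=t$, the chosen root has unique sections $u,v$, lifting
given ones, with $u^2=x$, $v^2=y$ and $uv=\tau$ constant. Hence adjoining
square roots $\tau$ of the parameters $t$ gives \'etale charts. These yield
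algebraicity, flatness, smoothness and density together.
\item Adjoining a square root of every $t$ produces $2^{2g}$ limit roots
that stay distinct on the smooth fibers. They therefore exhaust the roots
there, and we obtain a finite cover of the stack. With a short
separatedness argument, this gives properness and in particular finite
type.
\end{enumerate}

Several of the ideas are borrowed. The families used as charts are
algebraic versions of the universal deformations of \cite{Cor} and
\cite[\S3]{CCC}, and their complete local rings are those found in
\cite[\S5]{Ser}. The normal form in the second step is a line bundle
version of results in \cite{Fal,Jar}, \cite[\S3.1]{CCC} and
\cite[Appendix~A]{Ser}; we prove it from scratch. The count of limit roots
goes back to \cite{Cor} and \cite[\S2.2]{CCC}. The principle that roots
deform uniquely once the curve has been suitably modified underlies
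\cite{AJ,Chi}. Our contribution is the reduction in the first step and the
resulting derivation of the whole theorem from the charts and the count.

\subsection{Outline of the paper}

Section~\ref{sec:def} recalls the definitions. Section~\ref{sec:local}
constructs the charts. Section~\ref{sec:global} proves properness and the
main theorem. In \cite{Ser} the stack is also described by torsion-free
sheaves. Appendix~\ref{app} translates between the two descriptions, so the
theorem holds for either one; the proof does not use the appendix.

\section{Multiple limit roots}\label{sec:def}

Let $S$ be a locally noetherian scheme over $\ZZ[1/2]$ and $\cM$ a
Deligne--Mumford stack locally of finite type over $S$. Let $\cC\to\cM$ be a
family of nodal curves of genus $g$; such families are always proper and
flat with connected geometric fibers. Let $\cN$ be a line bundle on $\cC$ of
even degree on the fibers, and fix $m\ge1$. Powers of line bundles are
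tensor powers, and pullbacks are often left out of the notation.

\subsection{The moduli problem}

Let $W$ be a set of nodes of a nodal curve $C$ over an algebraically closed
field. The \emph{destabilization} of $W$ is the map $X\to C$ obtained by
separating the two branches at each $e\in W$ and joining them by an
\emph{exceptional curve} $E_e\simeq\PP^1$. The following is
\cite[Definition~2.7]{Ser}, written out fiber by fiber.

\begin{definition}\label{def:root}
A \emph{multiple limit root} over $T\to\cM$ consists of a family of nodal
curves $X/T$, a $T$-morphism $\pi\colon X\to\cC_T$, and maps of line bundles
on $X$
\[
 L\xrightarrow{\ \varphi_i\ }L_i^2\xrightarrow{\ \alpha_i\ }\pi^*\cN
 \qquad(1\le i\le m),
\]
with $\alpha_i\varphi_i$ independent of $i$. On each geometric fiber there
must be sets of nodes $W_1,\dots,W_m$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\pi$ is the destabilization of $W=\bigcup_iW_i$;
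\item $L_i$ has total degree $\frac12\deg\cN$, degree $1$ on $E_e$ for
$e\in W_i$, and degree $0$ on $E_e$ for $e\in W\setminus W_i$;
\item $\alpha_i$ is invertible off the exceptional curves, and $\varphi_i$
is invertible off the $E_e$ with $e\in W\setminus W_i$.
\end{enumerate}
An isomorphism consists of isomorphisms of the curves over $\cC_T$ and of
the line bundles, compatible with all $\varphi_i$ and $\alpha_i$. We denote
the resulting stack by $\Sb=\Sb{}^m(\cN)$. The substack where $\pi$ is an
isomorphism is $\cS^m(\cN)$.
\end{definition}

\begin{lemma}\label{lem:zeros}
On a geometric fiber, $\alpha_i$ is invertible off $\bigcup_{e\in W_i}E_e$.
For $e\in W_i$ it vanishes on $E_e$ and has a simple zero on each of the two
branches meeting $E_e$.
\end{lemma}

\begin{proof}
For $e\in W_i$ the bundle $L_i^{-2}\otimes\cN$ has degree $-2$ on $E_e$, so
$\alpha_i$ vanishes there. On the union of the non-exceptional components
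this bundle has degree $2|W_i|$. Hence the $2|W_i|$ attaching points are
simple zeros and are the only zeros on that union. On each remaining $E_e$,
the map $\alpha_i$ is a section of a trivial bundle and is nonzero at the
attaching points.
\end{proof}

\subsection{An ambient algebraic stack}

Let $\cA$ be the stack of all data as in Definition~\ref{def:root}, with
conditions (a)--(c) omitted. It is obtained from $\cM$ by successively
choosing a nodal curve, a morphism of curves, line bundles and maps of line
bundles, and then imposing the closed conditions
$\alpha_i\varphi_i=\alpha_j\varphi_j$. The stack of nodal curves, and the
spaces of morphisms, Picard stacks and $\mathrm{Hom}$ schemes attached to
families of curves, are algebraic and locally of finite presentation, with
separated diagonal of finite type \cite[chapters \emph{Quot and Hilbert
Spaces}, \emph{Moduli Stacks}, \emph{Moduli of Curves}]{Stacks}. So
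$\cA\to\cM$ has the same properties. We will not have to check that
(a)--(c) are open conditions, since this will follow from the charts.

\subsection{Square roots}

A \emph{square root} of a line bundle $P$ is a line bundle $L$ together with
an \emph{isomorphism} $L^2\simeq P$.

\begin{lemma}\label{lem:sqrt}
Let $P$ be a line bundle on a scheme $X$ over $\ZZ[1/2]$.
\begin{enumerate}
\item Square roots of $P$, and isomorphisms between them, lift uniquely
across nilpotent thickenings.
\item If $X$ is normal, an isomorphism between two square roots over a dense
open subset extends uniquely to $X$.
\item If $X/T$ is a family of nodal curves, a square root on a geometric
fiber extends over an \'etale neighborhood of that point of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Square roots exist locally, and the isomorphisms between two of them form a
$\mu_2$-torsor, which is finite \'etale. This gives (2). It also gives (1),
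since the \'etale site is unchanged by nilpotent thickenings. In (3), the
square roots form an algebraic stack locally of finite presentation over
$T$, namely a fiber of the squaring map of the Picard stack. By (1) this
stack is Deligne--Mumford and \'etale over $T$.
\end{proof}

\section{Local analysis}\label{sec:local}

\subsection{A normal form at a node}

Let $R$ be a $\ZZ[1/2]$-algebra, let $t\in R$, and let $Y$ be \'etale over
$\Spec R[x,y]/(xy-t)$. For $\tau\in R$ with $\tau^2=t$, put
\[
 Y(\tau)=\{xv=\tau u,\ yu=\tau v\}\subset Y\times\PP^1_{u:v},
\]
and define $\beta\colon\cO(2)\to\cO$ on $Y(\tau)$ by
\begin{equation}\label{eq:frame}
 u^2\mapsto x,\qquad uv\mapsto\tau,\qquad v^2\mapsto y.
\end{equation}
The chart $u\ne0$, with $w=v/u$, is \'etale over $\Spec R[x,w]/(xw-\tau)$,
and there $\beta$ is multiplication by $x$. The other chart is symmetric. So
$Y(\tau)$ is flat over $R$, and its geometric fibers are obtained from those
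of $Y$ by destabilizing the nodes. Away from $x=y=0$, both $Y(\tau)\to Y$
and $\beta$ are isomorphisms. The substitution $v\mapsto-v$ identifies
$(Y(\tau),\cO(1),\beta)$ with $(Y(-\tau),\cO(1),\beta)$.

Now let $(R,\fm)$ be Artinian local with algebraically closed residue field
$k$, and let $t\in\fm$. Assume that $Y=\Spec A$ has exactly one point with
$x=y=0$. A bar denotes reduction modulo $\fm$.

\begin{lemma}\label{lem:node}
Let $X$ be a $Y$-scheme, flat over $R$, with a line bundle $L$ and a map
$\alpha\colon L^2\to\cO_X$. Suppose $(\bar X,\bar L,\bar\alpha)$ is
identified with $(\bar Y(0),\cO(1),\beta)$. Then there is exactly one
$\tau\in R$ with $\tau^2=t$ for which this identification extends to a
$Y$-isomorphism $(X,L,\alpha)\simeq(Y(\tau),\cO(1),\beta)$, and the extension
is unique.
\end{lemma}

\begin{proof}
Since $\bar A$ is flat over $k[x,y]/(xy)$, we have
\begin{equation}\label{eq:split}
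 \bar A=k\oplus x\bar A\oplus y\bar A,\qquad
 \Ann(x)=y\bar A,\qquad \Ann(y)=x\bar A.
\end{equation}
The curve $\bar X$ consists of two affine branches joined by a projective
line. Writing $\bar u,\bar v$ for the coordinate sections, we get
\[
 H^0(\cO_{\bar X})=\bar A,\qquad
 H^0(\bar L)=(\bar A/y)\,\bar u\oplus(\bar A/x)\,\bar v,\qquad
 H^1(\bar L)=0.
\]
We claim that there is a unique triple $(u,v,\tau)\in H^0(L)\times
H^0(L)\times R$ lifting $(\bar u,\bar v,0)$ for which $\alpha$ satisfies
\eqref{eq:frame}, and that $\tau^2=t$.

We use induction on the length of $R$, the case $R=k$ being clear. Choose
$0\ne\epsilon\in\fm$ with $\epsilon\fm=0$. As $X$ is flat and
$H^1(\bar L)=0$, the solution over $R/\epsilon$ lifts to some triple
$(u,v,\tau)$. Then
\[
 \alpha(u^2)=x+\epsilon f_1,\qquad
 \alpha(uv)=\tau+\epsilon f_2,\qquad
 \alpha(v^2)=y+\epsilon f_3
\]
with unique $f_1,f_2,f_3\in\bar A$. Any other lift is obtained by adding
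\[
 \epsilon\,(a_1\bar u+b_1\bar v,\ a_2\bar u+b_2\bar v,\ c)
\]
for unique $a_1,a_2\in\bar A/y$, $b_1,b_2\in\bar A/x$ and $c\in k$. This adds
\[
 (2a_1x,\ \ a_2x+b_1y-c,\ \ 2b_2y)
\]
to $(f_1,f_2,f_3)$. By \eqref{eq:split}, exactly one lift has
\[
 f_1\in k\oplus y\bar A,\qquad f_2=0,\qquad f_3\in k\oplus x\bar A.
\]
For this lift, the identity $\alpha(u^2)\alpha(v^2)=\alpha(uv)^2$ reads
$\epsilon(yf_1+xf_3)=\tau^2-t$. The right side lies in $\epsilon R$ by
induction, so $yf_1+xf_3\in k$. By \eqref{eq:split} this forces
$yf_1=xf_3=0$, and then $f_1=f_3=0$ and $\tau^2=t$. The claim follows.

The sections $u,v$ generate $L$. Because $L$ is a line bundle,
$\alpha(u^2)v=\alpha(uv)u$ and $\alpha(v^2)u=\alpha(uv)v$. So $(u:v)$ maps
$X$ to $Y(\tau)$, and $(\cO(1),\beta)$ pulls back to $(L,\alpha)$. This map is
an isomorphism, because it is one modulo $\fm$ and $X$ is flat over $R$.
Conversely, an isomorphism as in the statement is determined by the
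pullbacks of the two coordinate sections, and these satisfy
\eqref{eq:frame}. This proves uniqueness.
\end{proof}

\subsection{Standard families}\label{sec:standard}

Fix a geometric point $p\colon\Spec k\to\cM$, with $k$ algebraically closed,
and let $\Sigma$ be the set of nodes of $\cC_p$. Let $U$ be an affine
\'etale neighborhood of $p$ and write $C=\cC_U$. To \emph{shrink} $U$ is to
replace it by a smaller such neighborhood.

We use the \'etale local structure of nodal families
\cite[Tag~0CBY]{Stacks}. After shrinking $U$, the singular locus of $C/U$ is
a disjoint union of closed subschemes $Z_e$, for $e\in\Sigma$, and $Z_e$ maps
isomorphically to a subscheme $\{t_e=0\}$ of $U$. Moreover there are schemes
$Y_e$, \'etale over both $C$ and $\Spec\cO_U[x,y]/(xy-t_e)$, in which
$\{x=y=0\}$ maps isomorphically to $Z_e$.

For $W\subset\Sigma$ put
\[
 U_W=\Spec\cO_U[\tau_e:e\in W]/(\tau_e^2-t_e).
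\]
This is finite and flat over $U$, with a single point $o$ over $p$. In
particular, shrinking $U$ makes $U_W$ an arbitrarily small \'etale
neighborhood of $o$.

Over $U_W$, glue the $Y_e(\tau_e)$ for $e\in W$ to the complement of
$\bigcup_{e\in W}Z_e$. This gives a family of nodal curves
$X_W\to C\times_UU_W$. On $Y_e(\tau_e)$ we have the pair $(\cO(2),\beta)$.
Extend it by $(\cO,\mathrm{id})$ away from $Z_e$ to get a line bundle with a
map $\beta_e\colon Q_e\to\cO_{X_W}$. On a fiber with $\tau_e\ne0$, the map
$\beta_e$ is invertible. On a fiber with $\tau_e=0$, the bundle $Q_e$ has
degree $2$ on $E_e$, and $\beta_e$ vanishes exactly on $E_e$, with simple
zeros on the two adjacent branches. In both cases $Q_e$ has total degree
$0$. For $D\subset W$ write
\[
 Q_D=\bigotimes_{e\in D}Q_e,\qquad
 \beta_D=\bigotimes_{e\in D}\beta_e,\qquad
 \cN_D=\cN\otimes Q_D.
\]
These are compatible with the natural maps $X_W\to X_D$.

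\begin{definition}
Let $W=W_1\cup\dots\cup W_m$, and let $L_i$ be a square root of $\cN_{W_i}$
on $X_W$. The associated \emph{standard family} is
\[
 L=\cN_W\xrightarrow{\ \beta_{W\setminus W_i}\ }L_i^2=\cN_{W_i}
 \xrightarrow{\ \beta_{W_i}\ }\cN .
\]
By the description of the fibers just given, it is a multiple limit root
over $U_W$.
\end{definition}

\subsection{\'Etale charts}

\begin{proposition}\label{prop:chart}
Let $\xi_0$ be a multiple limit root over $p$. After shrinking $U$, there is
a standard family $\xi$ whose fiber at $o$ is $\xi_0$ and whose classifying
map $U_W\to\cA$ is \'etale.
\end{proposition}

\begin{proof}
\emph{Construction of $\xi$.} Let $W_i$ and $W$ be the sets of nodes attached
to $\xi_0$. For each $e\in W$ choose an index $i=i(e)$ with $e\in W_i$. Work
over a small affine \'etale neighborhood $\bar Y$ of $e$ in the fiber of
$Y_e$, with one point over $e$, and trivialize $\cN$ there. By
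Lemma~\ref{lem:zeros}, after extracting square roots of units, $L_i$ has
generators $u$ and $v$ on the two branches with $\alpha_i(u^2)=x$ and
$\alpha_i(v^2)=y$. Extend each by zero on the other branch. Since $L_i$ has
degree one on $E_e$, both then extend uniquely across $E_e$. They give an
isomorphism
\begin{equation}\label{eq:central}
 (X,L_i,\alpha_i)|_{\bar Y}\simeq(\bar Y(0),\cO(1),\beta).
\end{equation}

The map $\varphi_i$ is invertible over $\bar Y$. So the isomorphisms
\eqref{eq:central}, for $e\in W$, identify $X$ with the fiber of $X_W$ at $o$,
and the map $L\to\cN$ with $\beta_W\colon\cN_W\to\cN$. For any $j$, the bundle
$L_j^2$ is identified with $L$ by $\varphi_j$ near the $E_e$ with $e\in W_j$,
and with $\cN$ by $\alpha_j$ off these curves. The two identifications differ
by $\beta_W$, so $L_j$ is a square root of $\cN_{W_j}$. By
Lemma~\ref{lem:sqrt}(3), all the $L_j$ extend to $X_W$ after shrinking $U$.
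This defines $\xi$.

\emph{The map is \'etale.} Let $R$ be an Artinian local ring with residue
field $k$, and let $\xi'\in\cA(R)$ be a deformation of $\xi_0$. Its map to
$\cM$ lifts uniquely to $U$. By the infinitesimal criterion for \'etaleness
at $o$, we must prove the following. There is exactly one tuple
$\tau=(\tau_e)\in R^W$ with $\tau_e^2=t_e$ for which $\xi'$ is isomorphic, as
a deformation, to the pullback $\xi_\tau$ of $\xi$, and the isomorphism is
unique. Isomorphisms can be glued in the \'etale topology of $\cC_p$, so we
may work locally.

Away from $W$, the maps $\pi$, $\varphi_j$ and $\alpha_j$ are invertible. A
deformation there is just $m$ square roots of $\cN$. By
Lemma~\ref{lem:sqrt}(1), any two deformations are uniquely isomorphic.

Near $e\in W$, work over the lift $Y$ of $\bar Y$ to $R$ and put $i=i(e)$. The
map $\varphi_i$ identifies $L$ with $L_i^2$. For $j\ne i$, one of $\varphi_j$
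and $\alpha_j$ is invertible, and it makes $L_j$ a square root of $L_i^2$ or
of $\cN$. The other map is determined by
$\alpha_j\varphi_j=\alpha_i\varphi_i$. By Lemma~\ref{lem:sqrt}(1), an
isomorphism of deformations over $Y$ is therefore the same as an isomorphism
of the deformations of $(X,L_i,\alpha_i)$ alone. For $\xi_\tau$ this triple is
$(Y(\tau_e),\cO(1),\beta)$, because $L_i$ and $\cO(1)$ are square roots of
$\cO(2)$ that agree on the closed fiber by \eqref{eq:central}. Now
Lemma~\ref{lem:node} gives a unique $\tau_e$ and a unique isomorphism.

Thus $U_W\to\cA$ is \'etale at $o$, and everywhere after shrinking $U$.
\end{proof}

\begin{corollary}\label{cor:charts}
The stack $\Sb$ is open in $\cA$ and has an \'etale cover by standard
families $U_W$. It is Deligne--Mumford. The map $\Sb\to\cM$ is flat, locally
of finite type and locally quasi-finite, and its diagonal is separated and
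of finite type.
\end{corollary}

\begin{proof}
Membership in $\Sb$ is a condition on geometric points. By
Proposition~\ref{prop:chart}, $\Sb$ is the union of the images of the \'etale
maps $U_W\to\cA$. The remaining statements follow because $U_W\to U$ is
finite and flat, $U\to\cM$ is \'etale, and the diagonal is inherited from
$\cA$.
\end{proof}

\section{Global properties of the moduli stack}\label{sec:global}

From now on, assume that the open substack $\cM^\circ\subset\cM$ over which
$\cC$ is smooth is dense. The map $\Sb\to\cM$ is open by
Corollary~\ref{cor:charts}, so the preimage $\Sb{}^\circ$ of $\cM^\circ$ is
dense in $\Sb$.

\subsection{Separatedness}

\begin{lemma}\label{lem:sep}
The map $\Sb\to\cM$ is separated.
\end{lemma}

\begin{proof}
We apply the valuative criterion of properness to the diagonal. It suffices
to test complete discrete valuation rings $R$ with algebraically closed
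residue field whose generic point maps to the dense open substack
$\Sb{}^\circ$ \cite[Theorem~4.19 and the remark following it]{DM}. So let
$\xi,\xi'$ be multiple limit roots on the same curve $\cC_R$, with smooth
generic fiber. We must extend a given isomorphism of their generic fibers.
The surfaces $\cC_R$, $X$ and $X'$ are normal.

Let $p$ be the closed point. By Lemma~\ref{lem:sqrt}(2), the isomorphisms
$L_i\simeq L_i'$ extend over the smooth locus of $\cC_R/R$, and so restrict
to the smooth locus of $\cC_p$. Let $s$ be a rational section of $L_i$ on
$\cC_p$, nonzero on every component. By Lemma~\ref{lem:zeros}, a node lies in
$W_i$ exactly when $\alpha_i(s^2)$ has odd order on its branches. Hence
$W_i=W_i'$ for all $i$.

Since $R$ is henselian, Proposition~\ref{prop:chart} shows that $\xi$ and
$\xi'$ are pulled back from standard families over $U_W$, with parameters
$\tau_e,\tau_e'\in R$. From $\tau_e^2=t_e=\tau_e'^2$ we get
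$\tau_e'=\pm\tau_e$. The substitutions $v\mapsto\pm v$ identify $X$ with $X'$
over $\cC_R$, compatibly with all $(Q_e,\beta_e)$. Now $L_i$ and $L_i'$ are
square roots of the same bundle $\cN_{W_i}$ on a normal scheme, and
Lemma~\ref{lem:sqrt}(2) extends the given isomorphisms.
\end{proof}

\subsection{A finite cover}

We return to the notation of Section~\ref{sec:standard}.

\begin{lemma}\label{lem:count}
After shrinking $U$, there are $2^{2g}$ pairs $(D,K)$, with $D\subset\Sigma$
and $K$ a square root of $\cN_D$ on $X_D$, which give pairwise non-isomorphic
square roots of $\cN$ on every smooth geometric fiber of
$X_\Sigma\to U_\Sigma$.
\end{lemma}

\begin{proof}
We first count pairs on the fiber $X_{D,o}$. Let $h$ be the first Betti
number of the dual graph of $\cC_p$. The bundle $\cN_D$ has even degree on
every component exactly when the boundary of the $1$-chain $D$ equals the
multidegree of $\cN$ modulo $2$. The graph is connected and $\deg\cN$ is
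even, so there are $2^h$ such sets $D$. The group $\Pic^0(X_{D,o})$ is an
extension of an abelian variety of dimension $g-h$ by a torus of dimension
$h$. So for each such $D$, the bundle $\cN_D$ has $2^{2g-h}$ square roots up
to isomorphism. This makes $2^{2g}$ pairs, and we extend them all by
Lemma~\ref{lem:sqrt}(3).

Let $(D,K)$ and $(D',K')$ be two of them. On $X_{D\cup D'}$ put
\[
 P=K'\otimes K^{-1}\otimes Q_{D\setminus D'},\qquad\text{so that}\qquad
 P^2=Q_\Delta,
\]
where $\Delta$ is the symmetric difference of $D$ and $D'$. Suppose $P$ has a
nonzero section $s$ on the fiber over $o$. Since $P$ has degree at most one
on each exceptional curve, $s$ is nonzero on some non-exceptional component.
The regular function $\beta_\Delta(s^2)$ is then a nonzero constant. So
neither $\beta_\Delta$ nor $s$ vanishes anywhere, which means that $D=D'$ and
$K\simeq K'$ over $o$.

For distinct pairs, therefore, $P$ has no nonzero section over $o$. By
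semicontinuity, after shrinking $U$ it has none on any fiber. On a smooth
fiber $P\simeq K'\otimes K^{-1}$, so there $K\not\simeq K'$.
\end{proof}

\begin{proposition}\label{prop:proper}
The map $\Sb\to\cM$ is proper.
\end{proposition}

\begin{proof}
We may work over $U$. Every $m$-tuple $(W_i,L_i)_{i=1}^m$ of pairs from
Lemma~\ref{lem:count} gives a standard family, and hence a $U$-morphism
$U_\Sigma\to\Sb_U$. Together these form a map
\[
 q\colon\coprod U_\Sigma\longrightarrow\Sb_U
\]
whose source is finite over $U$. By Lemma~\ref{lem:sep}, $q$ is proper. On a
smooth curve $\cN$ has exactly $2^{2g}$ square roots, so by
Lemma~\ref{lem:count} the image of $q$ contains the dense subset
$\Sb{}^\circ_U$. Hence $q$ is surjective, and $\Sb_U\to U$ is quasi-compact
and universally closed. It is also separated and locally of finite type.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:intro}}

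Call $\cC\to\cM$ \emph{versal at the nodes} if, for each geometric point $p$,
the map $(t_e)_{e\in\Sigma}\colon U\to\mathbb A^\Sigma_S$ is smooth at $p$.
This holds when $\cC$ is pulled back from the universal curve along a smooth
map $\cM\to\Mb_{g,n}\times S$, because on $\Mb_{g,n}$ the $t_e$ are part of a
system of local coordinates \cite[\S1]{DM}, \cite[Theorem~2.7]{Knu}.

\begin{theorem}\label{thm:main}
Let $S$, $\cC\to\cM$ and $\cN$ be as in Section~\ref{sec:def}, and suppose
that $\cC$ is smooth over a dense open substack of $\cM$.
\begin{enumerate}
\item The stack $\Sb{}^m(\cN)$ is Deligne--Mumford, and it is proper, flat
and quasi-finite over $\cM$. In particular it is proper over $S$ if $\cM$ is.
\item The substack $\cS^m(\cN)$ is open and dense in $\Sb{}^m(\cN)$.
\item If $\cC\to\cM$ is versal at the nodes, then $\Sb{}^m(\cN)$ is smooth
over $S$.
\end{enumerate}
\end{theorem}

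\begin{proof}
Part (1) is Corollary~\ref{cor:charts} together with
Proposition~\ref{prop:proper}. In a chart $U_W$, the substack $\cS^m(\cN)$ is
the open set where $\prod_{e\in W}\tau_e\ne0$. It contains $\Sb{}^\circ$, and
this gives (2). For (3), the scheme $U_W$ is the base change of
$U\to\mathbb A^\Sigma_S$ along the map
$\mathbb A^\Sigma_S\to\mathbb A^\Sigma_S$ that squares the coordinates in
$W$. After shrinking $U$ it is smooth over $\mathbb A^\Sigma_S$, and hence
over $S$.
\end{proof}

Taking $\cM=\Mb_g$ and $\cN=\omega$ proves Theorem~\ref{thm:intro}, since
then $\cS^m_g=\Sb{}^\circ$. Taking $\cM=\Mb_{g,n}$ and
$\cN=\omega(\sum a_i\sigma_i)$, where the $\sigma_i$ are the markings, gives
the version for pointed curves.

\begin{remark}\label{rem:versal}
In \cite{Ser}, smoothness is proved when $\cM\to\Mb_g$ is smooth
(Theorem~5.1 there). That hypothesis is used in the proof of Theorem~6.8,
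although it is not repeated in the statement, and it implies ours. Some such
hypothesis is necessary. Let $\cM$ be a smooth curve with local coordinate
$z$, let $\cN=\omega$, and suppose that the fiber at $z=0$ has a single
node, which is separating and has $t_e=z^2$. Then every limit root
destabilizes the node, and the chart $\tau^2=z^2$ is singular.
\end{remark}

\appendix

\section{Comparison with torsion-free sheaves}\label{app}

We check that $\Sb{}^m(\cN)$ is also the stack defined by sheaves in
\cite[\S3.3]{Ser}; this recovers the equivalence given there. All data are
of finite presentation, so it is enough to consider a noetherian base $T$.
Write $C=\cC_T$.

A \emph{torsion-free root} is a $T$-flat coherent sheaf $\cE$ on $C$, with
torsion-free fibers of rank one, together with a map
$b\colon\Sym^2\cE\to\cN$ inducing an isomorphism
$\cE\simeq\mathcal Hom(\cE,\cN)$. Given $m$ of these, let $V_i\subset C$ be
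the locus where the fiber dimension of $\cE_i$ is largest among the $\cE_j$.
A \emph{multiple root} consists of the $(\cE_i,b_i)$, a sheaf $\cF$, and maps
$\psi_i\colon\cF\to\Sym^2\cE_i$ such that:
\begin{itemize}
\item $b_i\psi_i$ is independent of $i$, and $\psi_i$ is invertible over
$V_i$;
\item over $V_i\cap V_j$, the map $\psi_j\psi_i^{-1}$ extends to an
isomorphism of graded algebras $\Sym^{2*}\cE_i\simeq\Sym^{2*}\cE_j$.
\end{itemize}
In \cite{Ser} the last condition is imposed in degree four. This is
equivalent, since the relations of a Veronese subalgebra of a symmetric
algebra are generated by quadrics.

We quote the standard dictionary for a single sheaf from \cite[\S3.1]{Jar}
and \cite[Theorem~3.1 and \S5]{EP}.
\begin{enumerate}[label=(\roman*)]
\item For $\cE$ as above, $\PP(\cE)$ is a family of nodal curves which
destabilizes the nodes where $\cE$ is not invertible. The bundle $\cO(1)$
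has degree one on the exceptional curves, and $\cO(d)$ pushes forward to
$\Sym^d\cE$ for $d\ge0$. The rule $\alpha(ss')=b(s,s')$ matches the root
structures $b$ on $\cE$ with the limit root structures $\alpha$ on $\cO(1)$.
\item Let $\pi\colon X\to C$ be a family of destabilizations, and let $K$ be
a line bundle of degree $0$ or $1$ on each exceptional curve. Then $\pi_*K$
is $T$-flat with torsion-free fibers of rank one, commutes with base change,
and generates $K$. The resulting map $X\to\PP(\pi_*K)$ contracts the
exceptional curves of degree $0$ and is an isomorphism elsewhere.
\end{enumerate}

\begin{proposition}
Pushing forward along $\pi$ is an equivalence from multiple limit roots to
multiple roots.
\end{proposition}

\begin{proof}
Given a multiple limit root, put $\cE_i=\pi_*L_i$ and $\cF=\pi_*L$, and push
forward $\alpha_i$ and $\varphi_i$. By (i) and (ii), these give torsion-free
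roots, and $V_i$ is the complement of the images of the exceptional curves
on which $L_i$ has degree $0$. Over $V_i$ we have $X=\PP(\cE_i)$, and
$\varphi_i$ is invertible. Hence $\Sym^{2*}\cE_i\simeq\bigoplus_d\pi_*L^d$
there, and both conditions on the $\psi_i$ follow.

Conversely, take a multiple root. By (i) and Proposition~\ref{prop:chart}
for $m=1$, the locus where $\cE_i$ is not invertible is open and closed in
the singular locus of $C/T$. So the $V_i$ form an open cover of $C$. Over
$V_i$ take $\PP(\cE_i)=\Proj\Sym^{2*}\cE_i$ with the map $\cO(2)\to\cN$. The
graded isomorphisms glue these to a curve $\pi\colon X\to C$ with a map
$\gamma\colon L\to\cN$.

For each $i$, the curve $C$ is covered by $V_i$ and the open set $V_i'$ where
$\cE_i$ is invertible. Over $V_i$, let $L_i=\cO(1)$ and
$\varphi_i=\mathrm{id}$. Over $V_i'$, let $L_i=\pi^*\cE_i$ and
$\varphi_i=b_i^{-1}\gamma$. In both cases $\alpha_i$ is induced by $b_i$.
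The definitions agree on the overlap, where $\pi$ is an isomorphism, and
they give a multiple limit root.

Both constructions commute with base change. They are mutually inverse over
each $V_i$ by (i) and (ii). Over $V_i'$ the $i$-th root is pulled back from
$C$, and the maps $\varphi_i$ and $\psi_i$ are determined by their composites
to $\cN$, so the constructions are mutually inverse there as well.
\end{proof}

\end{document}
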